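\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cG}{\mathcal{G}}
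\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}
\title{Lattice points and the average $3$-torsion in class groups of $2$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemke Oliver, Wang, and Wood found the mean of $|\Cl_K[3]|$ over the $G$-extensions $K$ of a number field, for every transitive $2$-group $G$ with a transposition. We give a short proof of their theorem and its refinements. The proof rests on one bound for the number of cubic extensions of a field $F$, which improves theirs by a power of $\Disc(F)$. This bound follows from the trivial estimate for relative class numbers, the pigeonhole principle, and the non-divergence of unipotent flows. The theorem then follows by dominated convergence.
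\end{abstract}

\section{Introduction}

Let $k$ be a number field and $G$ a transitive permutation group. Write $E_k(G,X)$ for the set of extensions $K/k$ with $\Gal(K/k)\simeq G$ and $\Disc(K)\le X$ (see Section~\ref{ss:notation} for notation). The heuristics of Cohen, Lenstra, and Martinet \cite{CL84,CM90} suggest that, for $p\nmid|G|$, the mean of $h_p(K)=|\Cl_K[p]|$ over $E_k(G,X)$ has a finite limit. For quadratic extensions and $p=3$, this is a theorem of Davenport and Heilbronn \cite{DH71} and Datskovsky and Wright \cite{DW88}. Lemke Oliver, Wang, and Wood \cite{LOWW} proved it for an infinite family of groups, beginning with $D_4\subset S_4$. Our purpose is to give a simpler proof of their result.

A transitive $2$-group with a transposition has the form $G=C_2\wr H$, and a $G$-extension $K/k$ has exactly one intermediate field $F_K$ with $[K:F_K]=2$ (Lemma~\ref{L:wreath}). For a number field $F$, put
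\[
w(F)=\frac{\Res_{s=1}\zeta_F(s)}{2^{r_2(F)}\,\zeta_F(2)\,\Disc(F)^2}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{LOWW}}]\label{T:G}
Let $k$ be a number field, and let $G=C_2\wr H\subset S_{2^m}$ be a transitive $2$-group with a transposition. Then
\begin{equation}\label{E:main}
\lim_{X\to\infty}\frac{1}{|E_k(G,X)|}\sum_{K\in E_k(G,X)}h_3(K)
=\frac{\sum_F w(F)\,h_3(F)\left(1+2^{r_1(F)}3^{-r_1(F)-r_2(F)}\right)}{\sum_F w(F)},
\end{equation}
where $F$ runs over $E_k(H,\infty)$. Both series converge.
\end{theorem}

The same argument treats the relative class group.

\begin{theorem}[{\cite[Theorem 1.2]{LOWW}}]\label{T:rel}
With $k$ and $G$ as above, let $E^u_k(G,X)$ consist of the $K\in E_k(G,X)$ with $\rk\cO_K^\times-\rk\cO_{F_K}^\times=u$. If $E_k^u(G,\infty)\neq\emptyset$, then
\[
\lim_{X\to\infty}\frac{1}{|E^u_k(G,X)|}\sum_{K\in E^u_k(G,X)}h_3(K/F_K)=1+3^{-u}.
\]
\end{theorem}

Corollary~\ref{C:refined} recovers the two further averages of \cite[Theorem 6.1]{LOWW}: over all $2$-extensions of degree $2^m$, and over $G$-extensions of a given group signature.

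\subsection{Methods}

As in \cite{LOWW}, we sort the fields $K$ according to $F=F_K$. For each $F$ the average is known from \cite{DW88}, so the problem is to interchange the limit with the sum over $F$. Write $D=\Disc(F)$. Dominated convergence and a short induction on the degree justify the interchange once we know, for $2$-extensions $F/k$, that
\begin{equation}\label{E:goal}
\sum_{\substack{[K:F]=2\\ \Disc(K/F)\le Z}}h_3(K/F)\ll D^{\alpha}Z\qquad\text{for all $Z$, with some }\alpha<1.
\end{equation}

In \cite{LOWW} this bound is proved with $\alpha=1+\epsilon$, using Shintani zeta functions and a propagation of orders. That just misses, and the range $Z\approx D$ needs a second argument. It involves a relative Arakelov version of a lemma of Ellenberg and Venkatesh \cite{EV07}, zero-density estimates, uniform lower bounds for the number of prime ideals, and an induction over towers with several ranges. We prove \eqref{E:goal} itself, and use none of these tools.

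Here is the idea, with factors of $D^\epsilon$ omitted. By class field theory, it is enough to count cubic extensions of $F$. Binary cubic forms over $F$ give a family of lattices, parametrized by a space $\cM$ of volume $D^2$. The number of cubic extensions of discriminant up to $Z$ is bounded by the integral over $\cM$ of the number of irreducible lattice points in a ball of volume $Z$. The trivial bound for class numbers shows that this integral is $O(D^{1/2}Z^{3/2})$. So at $Z=D$ an average lattice has $O(1)$ points in the ball. By the pigeonhole principle it has $O(Z/D)$ points for \emph{every} larger $Z$, which already gives $\alpha=1$.

To do better we start the pigeonhole argument a little below $Z=D$. The origin then accounts for most of the count, because it lies in every lattice. However, the argument is only needed for lattices with an unusually short vector, and quantitative non-divergence shows that these fill a proportion $O(D^{-\theta})$ of $\cM$ for some $\theta>0$. This gives $\alpha<1$. A direct computation disposes of the cusp of $\cM$ and of the forms of discriminant zero.

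\subsection{Previous Work}

The closest work is \cite{LOWW}, and we know of no other proof of Theorem~\ref{T:G}. Summing over the subfield $F$ goes back to Cohen, Diaz y Diaz, and Olivier \cite{CDO02} and Kl\"uners \cite{Klu12}. From \cite{LOWW} we take this framework, the class field theory count behind Lemma~\ref{L:cft} (their Section 3.1), and the use of local conditions in Lemma~\ref{L:thin} (their Section 8). We prove both lemmas here. The uniform bound \cite[Corollary 3.2]{LOWW}, which our Theorem~\ref{T:cubic} sharpens, was applied to further wreath products by Iskander and Iyer \cite{II25}. Alberts, Lemke Oliver, Wang, and Wood \cite{ALOWW} develop summation over subfields into a general counting method. Frei, Sofos, and Widmer \cite{FSW26} draw consequences for class group torsion from the quasi-Riemann hypothesis; we need no input of that kind.

Integrating a lattice point count over $\cM$ is the idea behind the adelic zeta integral \cite{Wri85} and behind Bhargava's averaging method \cite{Bha05,BSW15}. The non-divergence estimate is due to Kleinbock and Margulis \cite{KM98}, building on work of Margulis and Dani. Its use to bound the mass that a closed orbit gives to lattices with short vectors, uniformly in the orbit, is familiar in homogeneous dynamics; see Einsiedler, Margulis, and Venkatesh \cite{EMV09}. Our contribution is to combine this with the pigeonhole principle and the trivial class number bound.

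\subsection{Technical remarks}

Besides class field theory, we quote the following results, each stated where it is used: the theorem of Datskovsky and Wright for one fixed field, the Brauer--Siegel theorem, the regulator bound of Friedman and Skoruppa, the Delone--Faddeev correspondence, the Tamagawa number of $\SL_2$, and the existence of extensions with a given $2$-group as Galois group. The case of non-divergence that we need has a short elementary proof, which we include.

Numbered references to \cite{LOWW} are to the arXiv version of 2021. There a $G$-extension comes with a chosen isomorphism $\Gal(K/k)\simeq G$, which does not affect the ratios above. The factor $2^{-r_2(F)}$ in $w(F)$ agrees with the computation in \cite[Section 6.2]{LOWW}, although it is missing from the formula for $C_G$ displayed after Theorem 6.1 there. For the comparison of Theorem~\ref{T:rel} with the Cohen--Martinet prediction, see \cite[Proposition 7.1]{LOWW}.

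\subsection{List of notations}\label{ss:notation}
\noindent
Number fields are subfields of $\bar\Q$, except that cubic algebras are counted up to isomorphism.\\
$\Gal(K/k)$: the Galois group of the normal closure, as a permutation group on the $k$-embeddings of $K$\\
$2$-extension: one for which $\Gal(K/k)$ is a $2$-group, or equivalently a tower of quadratic extensions\\
$\Disc(K/F)$: the absolute norm of the relative discriminant, with $\Disc(K)=\Disc(K/\Q)$\\
$h_3(K/F)$: the number of $3$-torsion elements in the kernel of the norm $\Cl_K\to\Cl_F$\\
$r_1(F)$, $r_2(F)$, $\Rg_F$: the numbers of real and of complex places, and the regulator\\
$F_\infty$, $\hO_F$: the rings $F\otimes\R$ and $\cO_F\otimes\widehat\Z$\\
$\A$, $|\cdot|$, $\A^1$: the ad\`eles of $F$, the id\`ele norm, and the id\`eles of norm $1$\\
$\epsilon$: an arbitrarily small positive number, which may change from one occurrence to the next

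\section{Non-divergence of lattices}\label{S:nondiv}

This section proves the one fact from dynamics that we use. The statement and the argument are special cases of those in \cite{KM98}.

\begin{lemma}[Kleinbock--Margulis]\label{L:KM}
Let $(u_t)_{t\in\R}$ be a one-parameter subgroup of $\SL_N(\R)$ whose entries are polynomials in $t$ of degree at most $3$. Let $\Lambda\subset\R^N$ be a lattice of covolume $1$, and suppose that no proper nonzero subspace spanned by vectors of $\Lambda$ is preserved by all $u_t$. Then for all sufficiently large $T$ and all $\eta>0$, the set of $t\in[0,T]$ for which $u_t\Lambda$ has a nonzero vector shorter than $\eta$ has measure $O_N(\eta^{1/(3N)}T)$.
\end{lemma}

\begin{proof}
We may assume $\eta<1$. For a primitive subgroup $W\subset\Lambda$, let $p_W(t)$ be the covolume of $u_tW$ in its span, so that $p_0=p_\Lambda=1$. Each $p_W^2$ is a polynomial of degree at most $6N$. Lagrange interpolation therefore gives, for every bounded interval $J$,
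\begin{equation}\label{E:remez}
\sup_J p_W\ge1\quad\Longrightarrow\quad |\{t\in J:p_W(t)<\eta\}|\ll_N\eta^{1/(3N)}|J|.
\end{equation}
By hypothesis $p_W$ is unbounded for $W\ne0,\Lambda$, and only finitely many $W$ have $p_W(0)<1$. So for large $T$ we have $\sup_{[0,T]}p_W\ge1$ for all $W$.

Let $\Phi$ be a chain of primitive subgroups that includes $0$ and $\Lambda$. Let $\cW(\Phi)$ be the set of primitive $W\notin\Phi$ for which $\Phi\cup\{W\}$ is a chain. Call $t$ \emph{good for $\Phi$} if there is a chain $\Psi\supset\Phi$ with
\[
\eta\le p_W(t)\le1\quad(W\in\Psi\setminus\Phi),\qquad p_W(t)\ge1\quad(W\in\cW(\Psi)).
\]
We claim that if $I$ is a compact interval with $\sup_Ip_W\ge1$ for all $W\in\cW(\Phi)$, then every $t\in I$ outside a set of measure $O_N(\eta^{1/(3N)}|I|)$ is good for $\Phi$.

We use descending induction on the length of $\Phi$, the claim being trivial for a maximal chain. The sets $\{t\in I:p_W(t)<1\}$ with $W\in\cW(\Phi)$ have finitely many components in all, and a point lying in none of them is good. Keep the components that are maximal under inclusion, and discard redundant ones until no point is covered more than twice. Let $J$ be a remaining component, belonging to $W$. Then $\sup_Jp_{W'}\ge1$ for every $W'\in\cW(\Phi)$. Otherwise $\bar J$ would lie in a component for $W'$, so maximality would make $J$ both open and closed in $I$, and $J=I$ would contradict the hypothesis on $I$. Now apply \eqref{E:remez} to $W$, and the induction hypothesis to $\Phi\cup\{W\}$ and $\bar J$. Outside a set of measure $O_N(\eta^{1/(3N)}|J|)$, each $t\in J$ has $\eta\le p_W(t)\le1$ and is good for $\Phi\cup\{W\}$, hence is good for $\Phi$. Summing over $J$ proves the claim.

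Finally, let $t$ be good for $\{0,\Lambda\}$, with chain $\Psi$, and let $0\ne v\in\Lambda$. Let $W$ be the largest member of $\Psi$ not containing $v$, and let $W'$ be the smallest primitive subgroup containing $W$ and $v$. Then $W'\in\Psi\cup\cW(\Psi)$, so $\eta\le p_{W'}(t)\le p_W(t)\,|u_tv|\le|u_tv|$.
\end{proof}

\section{A uniform bound on cubic extensions}\label{S:cubic}

In this section $F$ is any number field of degree $n$, and we write $D=\Disc(F)$ and $h=h_2(F)$. Implied constants depend only on $n$ and $\epsilon$. For $j=2,3$, let $N_j(Z)$ be the number of isomorphism classes of field extensions $L/F$ of degree $j$ with $\Disc(L/F)\le Z$. Our goal is the following.

\begin{theorem}\label{T:cubic}
Let $\delta=1/(300n^2)$. For all $Z>0$,
\[
N_3(Z)+\sum_{\substack{[K:F]=2\\ \Disc(K/F)\le Z}}h_3(K/F)\ll_n h^{2/3}D^{1-\delta}Z.
\]
\end{theorem}

Section~\ref{ss:cft} records the trivial bound. Sections~\ref{ss:lattices} and \ref{ss:unfold} turn the problem into an integral over a space of lattices. Sections~\ref{ss:cusp} and \ref{ss:short} treat the cusp and the lattices with short vectors, and Section~\ref{ss:proof} applies the pigeonhole principle.

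\subsection{The trivial bound: class field theory}\label{ss:cft}

For fields $E$ of bounded degree, the Brauer--Siegel theorem \cite{Bra47} states that
\[
\Disc(E)^{1/2-\epsilon}\ll|\Cl_E|\Rg_E\ll\Disc(E)^{1/2+\epsilon},
\]
and Friedman and Skoruppa \cite{FS99} show that $\Rg_E\gg\Rg_{E'}$ for every subfield $E'$. In particular $|\Cl_F|\ll D^{1/2+\epsilon}$. If $K/F$ is quadratic, then the norm $\Cl_K\to\Cl_F$ has cokernel of order at most $2$, so
\begin{equation}\label{E:trivial}
h_3(K/F)\le 2\,\frac{|\Cl_K|}{|\Cl_F|}\ll\frac{|\Cl_K|\Rg_K}{|\Cl_F|\Rg_F}\ll\big(D\Disc(K/F)\big)^{1/2+\epsilon}.
\end{equation}

Splitting the $3$-part of $\Cl_K$ into eigenspaces for $\Gal(K/F)$ shows that $h_3(K)=h_3(F)h_3(K/F)$. It also shows that $h_3(K/F)$ counts the characters of $\Cl_K$ of order dividing $3$ that $\Gal(K/F)$ inverts. The non-Galois cubic extensions $L/F$ with quadratic resolvent $K$ correspond to the pairs $\{\chi,\chi^{-1}\}$ of id\`ele class characters of $K$ of order $3$ that $\Gal(K/F)$ inverts. Here $\Disc(L/F)=\Disc(K/F)\Nm\mathfrak f_\chi$, where $\mathfrak f_\chi$ is the conductor. Taking $\chi$ unramified gives
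\begin{equation}\label{E:hasse}
\sum_{\substack{[K:F]=2\\ \Disc(K/F)\le Z}}h_3(K/F)\le N_2(Z)+2N_3(Z).
\end{equation}

\begin{lemma}\label{L:cft}
We have $\sum_L\Disc(L/F)^{-3/2-\epsilon}\ll hD^{1/2+\epsilon}$, where $L$ runs over the \'etale cubic $F$-algebras.
\end{lemma}

\begin{proof}
It suffices to show that $O(h(Dq)^{1/2+\epsilon})$ algebras have $\Disc(L/F)=q$. Let $E$ be a field of degree at most $2n$, and consider its id\`ele class characters of order dividing $6$ that are unramified at the finite primes not dividing $q$. They have $O(q^\epsilon)$ possible restrictions to $E_\infty^\times\hO_E^\times$, and two with the same restriction differ by a character of $\Cl_E$.

Taking $E=F$, we find $O(q^\epsilon h)$ quadratic extensions $K$ with $\Disc(K/F)\mid q$, and $O(q^\epsilon D^{1/2+\epsilon})$ cyclic cubic extensions of discriminant $q$. Taking $E=K$, we find $O(q^\epsilon h_3(K/F))$ non-Galois cubic extensions of discriminant $q$ with resolvent $K$. The remaining algebras are $F^3$ and $F\times K$. Now apply \eqref{E:trivial}.
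\end{proof}

\subsection{Lattices of binary cubic forms}\label{ss:lattices}

Put $\cG=\{g\in\GL_2(\A):|\det g|=1\}$ and $\cM=\cG/\GL_2(F)$. We normalize Haar measures on $\A$, $\A^\times$, $\SL_2(\A)$, and $\GL_2(\A)$ by giving volume $1$ to the $\hO_F$-points, and by making one fixed choice for $\R$ and one for $\mathbb C$. The measures on $\A^1$ and $\cG$ are those for which the quotient $\R_{>0}$ receives the measure $ds/s$. Then
\begin{equation}\label{E:volumes}
\Vol(\A/F)\asymp D^{1/2},\qquad\Vol(\A^1/F^\times)\ll|\Cl_F|\Rg_F\ll D^{1/2+\epsilon},\qquad\Vol(\cM)\ll D^{2+\epsilon}.
\end{equation}
For the last bound, the determinant maps $\cM$ onto $\A^1/F^\times$ with fibers $\SL_2(\A)/\SL_2(F)$. These have volume $\asymp D^{3/2}\zeta_F(2)$, because $\SL_2$ has Tamagawa number $1$ \cite{Wei82}.

For $\rho>0$, let $\Omega(\rho)$ be the set of ad\`eles that are integral at the finite places and have ordinary absolute value at most $\rho^{1/n}$ at each infinite place. Its volume is $\asymp\rho$, and every id\`ele in it has norm at most $\rho$. For $\lambda\in\A^\times$ and $z\in\A$ we have
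\begin{equation}\label{E:box}
\#\{\xi\in F:\lambda\xi+z\in\Omega(\rho)\}\ll1+\rho/|\lambda|.
\end{equation}
Indeed, $\Omega(\rho)$ can be cut into $O(1+\rho/|\lambda|)$ pieces whose difference sets lie in $\Omega(|\lambda|/2)$, and by the product formula each piece accounts for at most one $\xi$.

This already bounds $N_2(Z)$ for $Z\ge1$. For each integral ideal of norm at most $Z$, the id\`eles in $\A^1\cap\Omega(2Z)$ that generate it have volume $\gg1$. Integrating \eqref{E:box} over $\A^1/F^\times$ shows that $\A^1\cap\Omega(2Z)$ has volume $O(D^{1/2+\epsilon}Z)$, so there are $O(D^{1/2+\epsilon}Z)$ such ideals. The conductor of a quadratic character determines its restriction to $F_\infty^\times\hO_F^\times$ up to $O(1)$ choices. Hence
\begin{equation}\label{E:quadratic}
N_2(Z)\ll hD^{1/2+\epsilon}Z\ll h^{2/3}D^{2/3+\epsilon}Z.
\end{equation}

Let $V$ be the space of forms $f=ax^3+bx^2y+cxy^2+dy^3$, on which $\GL_2$ acts by
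\[
(gf)(x,y)=\det(g)^{-1}f((x,y)g).
\]
Then $\disc(gf)=\det(g)^2\disc(f)$, and $g$ has determinant $\det(g)^2$ on $V$. For $f\in V(F_\infty)\simeq\R^{4n}$, let $\|f\|$ be the largest ordinary absolute value of a coefficient at an infinite place. To $g=(g_\infty,g_\fin)\in\cG$ we attach the lattice
\[
\Lambda_g=\{g_\infty f: f\in V(F),\ g_\fin f\in V(\hO_F)\}\subset V(F_\infty).
\]
It depends only on the image of $g$ in $\cM$. Since $|\det g|=1$, its covolume is $\Vol(\A/F)^4\asymp D^2$. Put
\[
\Lambda_g(Z)=\{f\in V(F):\text{all coefficients of $gf$ lie in }\Omega(Z^{1/4})\}.
\]
The map $f\mapsto g_\infty f$ identifies $\Lambda_g(Z)$ with the set of $v\in\Lambda_g$ with $\|v\|^{4n}\le Z$. Let $\Lambda^\irr_g(Z)$ be the subset of forms irreducible over $F$, and $\Lambda_g^\sing(Z)$ the subset of nonzero forms of discriminant $0$.

For $R\ge r$, a ball of radius $R$ in $V(F_\infty)$ is covered by $O((R/r)^{4n})$ balls of radius $r/2$, and two lattice points in one small ball differ by a lattice point of norm at most $r$. This gives our form of the pigeonhole principle:
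\begin{equation}\label{E:pigeon}
|\Lambda_g(Z)|\ll\frac{Z}{Z_0}\,|\Lambda_g(Z_0)|\qquad(Z\ge Z_0>0).
\end{equation}

\subsection{Forms of nonzero discriminant}\label{ss:unfold}

We recall the Delone--Faddeev correspondence; see \cite{GL09}. Let $L$ be an \'etale cubic $F$-algebra. A basis of the quotient space $L/F$ lifts uniquely to $e_1,e_2\in L$ with $e_1e_2\in F$, and then
\[
e_1e_2=-ad,\qquad e_1^2=-ac+be_1-ae_2,\qquad e_2^2=-bd+de_1-ce_2
\]
for a form $f_L=(a,b,c,d)$, whose discriminant is that of the basis $1,e_1,e_2$. Changing the basis by $g$ replaces $f_L$ by $gf_L$. This matches the algebras $L$ with the $\GL_2(F)$-orbits of nonzero discriminant, and the fields with the irreducible orbits. The stabilizer of $f_L$ is $\Aut_F(L)$.

The same table, over the completions of $F$, shows that a lattice in $L/F$ is the image of an $\cO_F$-order $R\subset L$ exactly when its form is integral at every finite place, and that $R$ is then unique. So the cosets $\GL_2(\hO_F)g_\fin$ with $g_\fin f_L\in V(\hO_F)$ correspond bijectively to the orders $R$. For such a coset, $|\disc(g_\fin f_L)|^{-1}$ equals $\Delta_R:=[\cO_L:R]^2\Disc(L/F)$. Put
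\[
I_L(Z)=\int_\cM|\Lambda_g(Z)\cap\GL_2(F)f_L|\,dg.
\]

\begin{lemma}\label{L:unfold}
There is a constant $C=C(n)\ge1$ such that, for all $Z>0$,
\[
N_3(Z)\ll\int_\cM|\Lambda^\irr_g(CZ)|\,dg\qquad\text{and}\qquad\sum_LI_L(Z)\ll hD^{1/2+\epsilon}Z^{3/2+\epsilon}.
\]
\end{lemma}

\begin{proof}
Unfolding shows that $|\Aut_F(L)|\,I_L(Z)$ is the volume of the set of $g\in\cG$ with $g_\fin f_L\in V(\hO_F)$ and $\|g_\infty f_L\|^{4n}\le Z$. On the coset belonging to $R$, the condition $|\det g|=1$ says that $|\disc(g_\infty f_L)|_\infty=\Delta_R$, where $|\cdot|_\infty$ is the archimedean part of the id\`ele norm. Let $f_1$ be the positive real multiple of $f_L$ with $|\disc f_1|_\infty=1$. Rescaling $g_\infty$ by a positive real number gives
\[
I_L(Z)\asymp\sum_{R\subset L}\omega(Z/\Delta_R),\qquad\omega(Y)=\Vol\{g\in\GL_2(F_\infty):|\det g|_\infty=1,\ \|gf_1\|^{4n}\le Y\}.
\]

The function $\omega$ depends only on $r_1(F)$, $r_2(F)$, and the $\GL_2(F_\infty)$-orbit of $f_L$, so it is one of $O(1)$ functions. It is $\gg1$ for $Y\ge C$, if $C$ is large enough. Taking $R=\cO_L$ gives $I_L(CZ)\gg1$ whenever $\Disc(L/F)\le Z$, which is the first assertion.

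Next, $\omega(Y)$ vanishes for small $Y$, because $|\disc f|_\infty\ll\|f\|^{4n}$. The map $g\mapsto gf_1$ carries Haar measure on $\GL_2(F_\infty)$ to a multiple of the invariant measure $df/|\disc f|_\infty$ on the open orbit of $f_1$. Thickening by scalars in $[1,2]$, we get
\[
\omega(Y)\ll\int_{\substack{\|f\|\le2Y^{1/(4n)}\\ |\disc f|_\infty\ge1}}\frac{df}{|\disc f|_\infty}\ll Y.
\]
Hence $\omega(Y)\ll Y^{3/2+\epsilon}$ for all $Y>0$. An order $R$ is determined by the submodule $R/\cO_F$ of the rank two projective module $\cO_L/\cO_F$, and the finite index submodules of such a module have zeta function $\zeta_F(s)\zeta_F(s-1)$. So $\sum_R[\cO_L:R]^{-3}\le\zeta_F(3)\zeta_F(2)\ll1$, and $I_L(Z)\ll(Z/\Disc(L/F))^{3/2+\epsilon}$. Lemma~\ref{L:cft} now gives the second assertion.
\end{proof}

\subsection{The cusp and forms of discriminant zero}\label{ss:cusp}

\begin{lemma}\label{L:cusp}
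There is a subset $\cC\subset\cM$ such that, for all $Z>0$,
\[
\int_\cC|\Lambda_g^\irr(Z)|\,dg\ll D^{5/6+\epsilon}Z\qquad\text{and}\qquad\int_{\cM\setminus\cC}|\Lambda^\sing_g(D)|\,dg\ll D^{5/3+\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $P\subset\GL_2$ be the lower triangular subgroup. By the Iwasawa decomposition, each $g\in\cG$ can be written as
\[
g=\kappa\begin{pmatrix}\lambda^2/\mu&0\\0&\lambda\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad|\mu|=|\lambda|^3,
\]
with $\kappa$ in the standard maximal compact subgroup. On $\cG/P(F)$ the variables run over $z\in\A/F$ and $\lambda,\mu\in\A^\times/F^\times$. Up to a factor $\asymp1$, the measure is $|\lambda|^2$ times the product of the Haar measures in $\kappa$, $(\lambda,\mu)$, and $z$. We may treat either of $\lambda,\mu$ as free, and the other then runs over a coset of $\A^1/F^\times$.

Put $s=s(g)=|\lambda|$. If $f=(a,b,c,d)\in\Lambda_g(Z)$, then the coefficients of $\kappa^{-1}gf$, namely
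\begin{equation}\label{E:coeffs}
\lambda^3\mu^{-2}a,\qquad\lambda^2\mu^{-1}(b+3az),\qquad\lambda(c+2bz+3az^2),\qquad\mu(d+cz+bz^2+az^3),
\end{equation}
lie in $\Omega(\rho)$, where $\rho\asymp Z^{1/4}$. The four multipliers have norms $s^{-3},s^{-1},s,s^3$.

Let $\cC$ be the image in $\cM$ of $\{g:s(g)<D^{-1/3}\}$. By \eqref{E:volumes},
\[
\Vol(\cC)\ll D^{3/2+\epsilon}\int_0^{D^{-1/3}}s^2\,\frac{ds}s\ll D^{5/6+\epsilon}.
\]
Suppose that $s\le1$ and that $\Lambda_g^\irr(Z)$ is nonempty. An irreducible form has $a\ne0$, so $\rho\ge s^{-3}$, and thus $\rho$ is at least each of the four norms. Choosing $a,b,c,d$ in turn and using \eqref{E:box}, we get $|\Lambda_g(Z)|\ll\rho^4\ll Z$. This proves the first bound.

For the second bound we have $\rho\asymp D^{1/4}$. A nonzero form of discriminant $0$ has a repeated linear factor over $F$, so it is $\GL_2(F)$-equivalent to a form with $a=b=0$. The forms with $a=b=0$ are preserved by $P(F)$. By unfolding and \eqref{E:coeffs}, the integral is therefore at most the integral of
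\[
\#\{(c,d)\in F^2\setminus\{0\}:\lambda c\in\Omega(\rho),\ \mu(d+cz)\in\Omega(\rho)\}
\]
over the part of $\cG/P(F)$ where $s\ge D^{-1/3}$. We will use that, for $\beta\le1$ and $Y>0$,
\[
\int_{\substack{\lambda\in\Omega(\rho)\\|\lambda|\ge Y}}|\lambda|^\beta\,d^\times\lambda\le Y^{\beta-1-\epsilon}\int_{\lambda\in\Omega(\rho)}|\lambda|^{1+\epsilon}\,d^\times\lambda\ll Y^{\beta-1-\epsilon}\rho^{1+\epsilon},
\]
since the finite places contribute $\zeta_F(1+\epsilon)\le\zeta(1+\epsilon)^n$ to the second integral.

In the terms with $c=0$, the sum over $d$ unfolds the integral over $\mu$, while $z$ and $\lambda$ each contribute a volume $O(D^{1/2+\epsilon})$. These terms give
\[
\ll D^{1+\epsilon}\int_{\substack{\mu\in\Omega(\rho)\\|\mu|\ge D^{-1}}}|\mu|^{2/3}\,d^\times\mu\ll D^{1+1/3+1/4+\epsilon}=D^{19/12+\epsilon}.
\]
In the terms with $c\ne0$, the sum over $d$ unfolds the integral over $z$, with result $\Vol(\Omega(\rho))/|\mu|\asymp\rho|\lambda|^{-3}$. The sum over $c$ then unfolds the integral over $\lambda$, and $\mu$ contributes a volume $O(D^{1/2+\epsilon})$. These terms give
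\[
\ll D^{1/2+\epsilon}\rho\int_{\substack{\lambda\in\Omega(\rho)\\|\lambda|\ge D^{-1/3}}}|\lambda|^{-1}\,d^\times\lambda\ll D^{1/2+1/4+2/3+1/4+\epsilon}=D^{5/3+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Lattices with a short vector}\label{ss:short}

\begin{lemma}\label{L:short}
Let $\cE=\{g\in\cM:\Lambda_g(D^{3/2})\ne\{0\}\}$ and $\theta=1/(96n^2)$. Then $\Vol(\cE)\ll D^{2-\theta+\epsilon}$.
\end{lemma}

\begin{proof}
For $\xi\in F_\infty$ put $u_\xi=\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)\in\GL_2(F_\infty)$, so that $(u_\xi f)(x,y)=f(x+\xi y,y)$. The flow $(u_t)_{t\in\R}$ preserves the measure on $\cM$, and $\Lambda_{u_tg}=u_t\Lambda_g$. We first check the hypothesis on subspaces in Lemma~\ref{L:KM} for almost every $\Lambda_g$.

A subspace spanned by vectors of $\Lambda_g$ has the form $g_\infty(U\otimes\R)$, where $U$ is one of the countably many $\Q$-subspaces of $V(F)$. Fix $U\ne0$. After clearing denominators, the condition that $g_\infty^{-1}u_1g_\infty$ preserve $U\otimes\R$ is polynomial in the real coordinates of $g_\infty$. So it holds either on a null set or for all $g_\infty$. In the second case, taking $g_\infty\in\GL_2(F)$ shows that $U$ is stable under every unipotent element of $\GL_2(F)$. Applying $y\mapsto jx+y$ for a suitable integer $j$, we find $f\in U$ with $a\ne0$. Then $U$ contains
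\[
(u_\xi-1)(u_1-1)^2f=6a\xi y^3\qquad\text{for all }\xi\in F.
\]
Hence $U$ contains $F\cdot(jx+y)^3$ for every integer $j$, and $U=V(F)$. This verifies the hypothesis.

Now put $N=4n$ and rescale the lattices to covolume $1$. Those with $g\in\cE$ then have a nonzero vector shorter than $\eta$, for some $\eta\asymp(D^{3/2}/D^2)^{1/N}$. Thus $\eta^{1/(3N)}\asymp D^{-\theta}$. By invariance of the finite measure on $\cM$, Fatou's lemma, and Lemma~\ref{L:KM},
\[
\Vol(\cE)\le\int_\cM\limsup_{T\to\infty}\frac{|\{t\in[0,T]:u_tg\in\cE\}|}{T}\,dg\ll D^{-\theta}\Vol(\cM).
\]
The lemma follows from \eqref{E:volumes}.
\end{proof}

\subsection{Proof of Theorem \ref{T:cubic}}\label{ss:proof}

Since $\delta<\theta/3$, by \eqref{E:hasse} and \eqref{E:quadratic} it suffices to show that $N_3(Z)\ll h^{2/3}D^{1-\theta/3+\epsilon}Z$. Put
\[
Z_0=h^{-2/3}D^{1-2\theta/3},\qquad\text{so that}\qquad Z_0\le D\quad\text{and}\quad hD^{1/2}Z_0^{3/2}=D^{2-\theta}.
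\]
For $Z\le Z_0$, Lemma~\ref{L:cft} gives $N_3(Z)\ll hD^{1/2+\epsilon}Z_0^{1/2}Z$, which is the required bound. By Lemma~\ref{L:unfold}, it remains to prove the same bound for $\int_\cM|\Lambda_g^\irr(Z)|\,dg$ when $Z\ge Z_0$.

The set $\cC$ contributes $O(D^{5/6+\epsilon}Z)$ by Lemma~\ref{L:cusp}. If $g\notin\cE$, then $\Lambda_g^\irr(Z)$ is empty for $Z\le D^{3/2}$, and has $O(Z/D^{3/2})$ elements for larger $Z$ by \eqref{E:pigeon}. So $\cM\setminus\cE$ contributes $O(D^{1/2+\epsilon}Z)$. On $\cE\setminus\cC$ we apply \eqref{E:pigeon}, and divide $\Lambda_g(Z_0)$ into the origin, the other forms of discriminant zero, and the rest. Lemmas~\ref{L:short}, \ref{L:cusp}, and \ref{L:unfold} bound these three parts, and give
\[
\int_{\cE\setminus\cC}|\Lambda_g^\irr(Z)|\,dg\ll\frac Z{Z_0}\int_{\cE\setminus\cC}|\Lambda_g(Z_0)|\,dg\ll\frac{D^\epsilon Z}{Z_0}\left(D^{2-\theta}+D^{5/3}+hD^{1/2}Z_0^{3/2}\right)\ll h^{2/3}D^{1-\theta/3+\epsilon}Z.
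\]
This proves the theorem.\qed

\section{Averages of $3$-torsion over $2$-extensions}\label{S:main}

We now fix $k$ and $m\ge1$, and allow implied constants to depend on them. We prove one weighted statement, Theorem~\ref{T:weighted}, from which all the averages follow.

Let $\cT_j$ be the set of $2$-extensions of $k$ of degree $2^j$. Call $K\in\cT_m$ \emph{generic} if $\Gal(K/k)$ contains a transposition. The \emph{type} of a quadratic extension $K/F$ is the set $\tau$ of real places of $F$ that split in $K$. The unit ranks of $K$ and $F$ differ by $u(F,\tau)=r_2(F)+|\tau|$.

\begin{theorem}\label{T:weighted}
Let $\nu(F,\tau)$ be a bounded function of a field $F\in\cT_{m-1}$ and a set $\tau$ of real places of $F$. For generic $K$, put $\nu(K)=\nu(F_K,\tau)$, where $\tau$ is the type of $K/F_K$. Then as $X\to\infty$,
\begin{align*}
\frac1X\sum_K\nu(K)&\longrightarrow\sum_{F,\tau}\nu(F,\tau)\,2^{-r_1(F)}w(F),\\
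\frac1X\sum_K\nu(K)\,h_3(K/F_K)&\longrightarrow\sum_{F,\tau}\nu(F,\tau)\,2^{-r_1(F)}w(F)\big(1+3^{-u(F,\tau)}\big),\\
\frac1X\sum_K\nu(K)\,h_3(K)&\longrightarrow\sum_{F,\tau}\nu(F,\tau)\,2^{-r_1(F)}w(F)\big(1+3^{-u(F,\tau)}\big)h_3(F),
\end{align*}
where $K$ runs over the generic fields in $\cT_m$ with $\Disc(K)\le X$. The three series converge absolutely. The sum of $h_3(K)$ over the non-generic $K\in\cT_m$ with $\Disc(K)\le X$ is $o(X)$.
\end{theorem}

\subsection{A fixed subfield}

We begin with the standard group theory; compare \cite{Klu12}.

\begin{lemma}\label{L:wreath}
A transitive $2$-group $G$ with a transposition preserves exactly one partition into pairs, and $G=C_2\wr H$, where $H$ is the group induced on the pairs. Hence a generic $K$ has exactly one intermediate field $F_K$ with $[K:F_K]=2$, and $\Gal(K/k)\simeq C_2\wr H$ if and only if $\Gal(F_K/k)\simeq H$.
\end{lemma}

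\begin{proof}
Distinct transpositions in $G$ are disjoint, since otherwise their product has order $3$. By transitivity their supports form an invariant partition into pairs. As $G$ contains the swap of each pair, it is the full wreath product. A transposition can preserve a partition into pairs only if its support is one of the pairs, so there is no other invariant partition. The last sentence follows by Galois theory.
\end{proof}

The next theorem concerns a single field $F$ and asserts no uniformity. It goes back to \cite[Sections 4 and 5]{DW88}; for this formulation with local conditions, see \cite[Theorems 2 and 6(a)]{BSW15}.

\begin{theorem}[Datskovsky--Wright]\label{T:DW}
Fix a number field $F$, a type $\tau$, and a finite, possibly empty, set $S$ of primes of $F$. Prescribe for each prime in $S$ whether it is to be split or inert. As $Z\to\infty$, the number of quadratic extensions $K/F$ of type $\tau$ with this behavior and $\Disc(K/F)\le Z$ is asymptotic to
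\[
\frac{\Res_{s=1}\zeta_F(s)}{2^{r_1(F)+r_2(F)}\zeta_F(2)}\prod_{\mathfrak p\in S}\frac{\Nm\mathfrak p}{2(\Nm\mathfrak p+1)}\cdot Z,
\]
and the mean of $h_3(K/F)$ over these extensions tends to $1+3^{-u(F,\tau)}$.
\end{theorem}

\begin{lemma}\label{L:thin}
For fixed $F\in\cT_{m-1}$, the sum of $h_3(K/F)$ over the non-generic quadratic extensions $K/F$ with $\Disc(K/F)\le Z$ is $o(Z)$.
\end{lemma}

\begin{proof}
Choose $r$ primes of $k$ that split completely in $F$. For each of them, consider the event that exactly one prime of $F$ above it is inert in $K$ and the others are split. If this happens, then Frobenius is a transposition and $K$ is generic. Weight each $K$ by $h_3(K/F)$. By Theorem~\ref{T:DW}, the total weight is $O_F(Z)$, and in the limit the $r$ events are independent, each with probability at least $3^{-[F:k]}$. So the non-generic fields have upper density at most $(1-3^{-[F:k]})^r$. Let $r\to\infty$.
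\end{proof}

\subsection{A summable majorant}

The following consequence of genus theory is a case of a theorem of Kl\"uners and Wang \cite{KW22}.

\begin{lemma}\label{L:two}
For $F\in\cT_j$ we have $h_2(F)\ll_{j,\epsilon}\Disc(F)^\epsilon$.
\end{lemma}

\begin{proof}
Let $S$ consist of the infinite places of $k$ and those dividing $2\Disc(F)$. Let $\Gamma$ be the Galois group of the maximal pro-$2$ extension of $k$ unramified outside $S$. Kummer theory gives $|\Hom(\Gamma,C_2)|\ll2^{|S|}$, so $\Gamma$ has $O(|S|)$ topological generators by the Burnside basis theorem. By Schreier's bound, the subgroup of index $2^j$ fixing $F$ has $O_j(|S|)$ generators. This subgroup maps onto $\Cl_F/2\Cl_F$, so $h_2(F)\le2^{O_j(|S|)}\ll_{j,\epsilon}\Disc(F)^\epsilon$.
\end{proof}

\begin{proposition}\label{P:majorant}
For a number field $F$, put
\[
M(F)=\sup_{X>0}\ \frac1X\sum_{\substack{[K:F]=2\\ \Disc(K)\le X}}h_3(K).
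\]
Then $\sum_{F\in\cT_j}M(F)<\infty$ for every $j\ge0$.
\end{proposition}

\begin{proof}
We have $h_3(K)=h_3(F)h_3(K/F)$ and $\Disc(K)=\Disc(F)^2\Disc(K/F)$. So Theorem~\ref{T:cubic} and Lemma~\ref{L:two} give
\begin{equation}\label{E:majorant}
M(F)\ll_j h_3(F)\Disc(F)^{-1-\delta/2}\qquad(F\in\cT_j),
\end{equation}
where $\delta>0$ depends only on $j$ and $[k:\Q]$. This settles $j=0$. For $j\ge1$, each field in $\cT_j$ is a quadratic extension of one in $\cT_{j-1}$, so the case $j-1$ gives
\[
\sum_{\substack{F\in\cT_j\\ \Disc(F)\le X}}h_3(F)\le X\sum_{F'\in\cT_{j-1}}M(F')\ll_jX.
\]
By partial summation, the right side of \eqref{E:majorant} is summable over $\cT_j$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{T:weighted}]
Group the terms of each of the three sums according to $F=F_K$. After division by $X$, the contribution of $F$ is at most $M(F)\sup|\nu|$ in absolute value. By Theorem~\ref{T:DW} and Lemma~\ref{L:thin}, applied with $Z=X/\Disc(F)^2$, it tends to the part of the stated series indexed by $F$. Proposition~\ref{P:majorant} and dominated convergence give the three limits, together with absolute convergence.

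Every non-generic $K\in\cT_m$ is also quadratic over some $F\in\cT_{m-1}$. After division by $X$, the contribution of such fields $K$ for a given $F$ is at most $M(F)$, and it tends to $0$ by Lemma~\ref{L:thin}. Dominated convergence gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:G} and \ref{T:rel}]
Let $\nu(F,\tau)$ be $1$ if $\Gal(F/k)\simeq H$ and $0$ otherwise. By Lemma~\ref{L:wreath}, $\nu(K)$ picks out the $G$-extensions. Every finite $2$-group is a Galois group over $k$ by Shafarevich's theorem \cite[Theorem 9.6.1]{NSW08}, so $\nu$ is not identically zero and the first limit in Theorem~\ref{T:weighted} is positive. There are $2^{r_1(F)}$ types, and
\[
\sum_\tau3^{-u(F,\tau)}=3^{-r_2(F)}(4/3)^{r_1(F)}.
\]
Dividing the third limit by the first gives \eqref{E:main}. For Theorem~\ref{T:rel}, restrict $\nu$ further to the pairs with $u(F,\tau)=u$, and divide the second limit by the first.
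\end{proof}

Finally, consider pairs $(K,\phi)$, where $\phi$ is an isomorphism of permutation groups from $\Gal(K/k)$ to $G$. The \emph{group signature} of the pair lists, for each real place of $k$, the conjugacy class in $G$ of complex conjugation.

\begin{corollary}\label{C:refined}
As $X\to\infty$, the mean of $h_3(K)$ over all $K\in\cT_m$ with $\Disc(K)\le X$ tends to the right side of \eqref{E:main}, with $F$ now running over $\cT_{m-1}$. For $G$ as in Theorem~\ref{T:G} and any group signature $\Sigma$ that occurs, the mean of $h_3(K)$ over the pairs $(K,\phi)$ of signature $\Sigma$ with $\Disc(K)\le X$ also tends to a finite positive limit.
\end{corollary}

\begin{proof}
For the first statement, take $\nu=1$ and use the last assertion of Theorem~\ref{T:weighted}.

For the second, let $\nu(K)$ be the number of $\phi$ for which $(K,\phi)$ has signature $\Sigma$. This is bounded, and we claim that it depends only on $F=F_K$ and the type of $K/F$. Let $K$ and $K'$ be generic and of the same type over $F$. By Lemma~\ref{L:wreath}, any bijection between their $k$-embeddings that respects restriction to $F$ identifies their Galois groups. A given complex conjugation then yields two elements of order at most $2$. They induce the same permutation of the pairs, and they agree on each fixed pair because the types agree. Where they differ on two interchanged pairs, conjugating by the swap of one of these pairs makes them agree. So the two elements are conjugate, which proves the claim. The required limit is the ratio of the third and first series in Theorem~\ref{T:weighted} for this $\nu$.
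\end{proof}

\begin{thebibliography}{ALOWW25}

\bibitem[ALOWW25]{ALOWW} B.~Alberts, R.~J. Lemke Oliver, J.~Wang, and M.~M. Wood. Inductive methods for counting number fields. arXiv:2501.18574, 2025.

\bibitem[Bha05]{Bha05} M.~Bhargava. The density of discriminants of quartic rings and fields. {\em Ann. of Math.}, 162:1031--1063, 2005.

\bibitem[BSW15]{BSW15} M.~Bhargava, A.~Shankar, and X.~Wang. Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces. arXiv:1512.03035.

\bibitem[Bra47]{Bra47} R.~Brauer. On the zeta-functions of algebraic number fields. {\em Amer. J. Math.}, 69:243--250, 1947.

\bibitem[CDO02]{CDO02} H.~Cohen, F.~Diaz y Diaz, and M.~Olivier. Enumerating quartic dihedral extensions of $\Q$. {\em Compositio Math.}, 133:65--93, 2002.

\bibitem[CL84]{CL84} H.~Cohen and H.~W. Lenstra, Jr. Heuristics on class groups of number fields. In {\em Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, pages 33--62. Springer, 1984.

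\bibitem[CM90]{CM90} H.~Cohen and J.~Martinet. \'Etude heuristique des groupes de classes des corps de nombres. {\em J. Reine Angew. Math.}, 404:39--76, 1990.

\bibitem[DW88]{DW88} B.~Datskovsky and D.~J. Wright. Density of discriminants of cubic extensions. {\em J. Reine Angew. Math.}, 386:116--138, 1988.

\bibitem[DH71]{DH71} H.~Davenport and H.~Heilbronn. On the density of discriminants of cubic fields. II. {\em Proc. Roy. Soc. London Ser. A}, 322:405--420, 1971.

\bibitem[EMV09]{EMV09} M.~Einsiedler, G.~Margulis, and A.~Venkatesh. Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces. {\em Invent. Math.}, 177:137--212, 2009.

\bibitem[EV07]{EV07} J.~S. Ellenberg and A.~Venkatesh. Reflection principles and bounds for class group torsion. {\em Int. Math. Res. Not.}, Art. ID rnm002, 2007.

\bibitem[FSW26]{FSW26} C.~Frei, E.~Sofos, and M.~Widmer. Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields. arXiv:2610.18491, 2026.

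\bibitem[FS99]{FS99} E.~Friedman and N.-P. Skoruppa. Relative regulators of number fields. {\em Invent. Math.}, 135:115--144, 1999.

\bibitem[GL09]{GL09} B.~H. Gross and M.~W. Lucianovic. On cubic rings and quaternion rings. {\em J. Number Theory}, 129:1468--1478, 2009.

\bibitem[II25]{II25} J.~Iskander and H.~R. Iyer. On the average size of $3$-torsion in class groups of $C_2\wr H$-extensions. {\em J. Th\'eor. Nombres Bordeaux}, 37:1031--1039, 2025.

\bibitem[KM98]{KM98} D.~Y. Kleinbock and G.~A. Margulis. Flows on homogeneous spaces and Diophantine approximation on manifolds. {\em Ann. of Math.}, 148:339--360, 1998.

\bibitem[Kl\"u12]{Klu12} J.~Kl\"uners. The distribution of number fields with wreath products as Galois groups. {\em Int. J. Number Theory}, 8:845--858, 2012.

\bibitem[KW22]{KW22} J.~Kl\"uners and J.~Wang. $\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group. {\em Proc. Amer. Math. Soc.}, 150:2793--2805, 2022.

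\bibitem[LOWW21]{LOWW} R.~J. Lemke Oliver, J.~Wang, and M.~M. Wood. The average size of $3$-torsion in class groups of $2$-extensions. arXiv:2110.07712, 2021.

\bibitem[NSW08]{NSW08} J.~Neukirch, A.~Schmidt, and K.~Wingberg. {\em Cohomology of Number Fields}. Springer, second edition, 2008.

\bibitem[Wei82]{Wei82} A.~Weil. {\em Adeles and Algebraic Groups}. Progress in Mathematics 23. Birkh\"auser, 1982.

\bibitem[Wri85]{Wri85} D.~J. Wright. The adelic zeta function associated to the space of binary cubic forms. I. Global theory. {\em Math. Ann.}, 270:503--534, 1985.

\end{thebibliography}
\end{document}
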